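# General Solutions of Darboux Integrable Quad-Equations without Discrete Integrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a quad-equation with periodic coefficients is Darboux integrable if and only if it obeys a nonlinear d'Alembert formula, and if and only if its general solution can be written through two arbitrary functions with no discrete integration. For the trapezoidal $H^4$ and the $H^6$ equations we remove the integrations explicitly. The solutions of the $H^6$ equations are rational. Those of the trapezoidal $H^4$ equations contain square roots, and we prove that no rational formula exists for them. We also show that Darboux integrable equations with periodic first integrals have at most linear degree growth.

## 1 Introduction

Much of what is known about quad-equations comes from their classification by consistency around the cube [1, 2, 5]. In this paper a *quad-equation* is a relation
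$$Q_{n,m}(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0,\qquad (n,m)\in\mathbb Z^2,\tag{1.1}$$
where each $Q_{n,m}$ is an irreducible multi-affine complex polynomial involving all four arguments, and $Q_{n+P,m}=Q_{n,m+P}=Q_{n,m}$ for some $P\ge1$.

Boll's classification [5] contains three trapezoidal $H^4$ equations and six $H^6$ equations. They are extended from one cell to the lattice by reflections, so that $P=2$ [8]. Let $p,p'$ be the two values of a cell on its even row, and $q,q'$ the adjacent values on its odd row. The trapezoidal $H^4$ equations are
$$\begin{aligned}
{}_tH_1^\varepsilon&:\quad (p-p')(q-q')=\alpha_2(1+\varepsilon^2qq'),\\
{}_tH_2^\varepsilon&:\quad (p-p')(q-q')+\alpha_2(p+p')=R_2(q,q'),\\
{}_tH_3^\varepsilon&:\quad \alpha_2(pq'+p'q)-pq-p'q'=R_3(q,q').
\end{aligned}\tag{1.2}$$
Here $R_2,R_3$ are symmetric multi-affine polynomials depending on parameters $\alpha_2,\alpha_3,\varepsilon,\delta$. Their explicit form, and that of the $H^6$ equations ${}_1D_2$, ${}_2D_2$, ${}_3D_2$, $D_3$, ${}_1D_4$, ${}_2D_4$, can be found in [9, Section 1].

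Equation (1.1) is *Darboux integrable* [3] if it has rational first integrals
$$W_1=W_{1,n,m}(u_{n,m},\dots,u_{n+r,m}),\qquad W_2=W_{2,n,m}(u_{n,m},\dots,u_{n,m+s}),$$
which depend on their first and last arguments for all $n,m$. This means that on solutions the value of $W_1$ is independent of $m$ and the value of $W_2$ is independent of $n$. For an autonomous equation one non-constant integral in each direction is enough, since it can be shifted.

Gubbiotti and Yamilov [10] proved that the nine equations above are Darboux integrable, and solved ${}_tH_1^\varepsilon$. Gubbiotti, Scimiterna and Yamilov [9, Theorem 1.2] then showed that all nine can be solved by finitely many *discrete integrations*, i.e., by solving equations of the form $x_{n+1}-x_n=f_n$. Their solutions use no integration for the ${}_iD_2$ equations, two for $D_3$ and ${}_iD_4$, and four for ${}_tH_2^\varepsilon$ and ${}_tH_3^\varepsilon$.

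Garifullin and Yamilov [6] later distinguished such solutions by quadrature from *explicit* ones, which involve only finitely many shifts of the arbitrary functions. They studied the Darboux integrable series
$$(u_{n+1,m+1}+1)(u_{n,m+1}-1)=\theta(u_{n+1,m}+1)(u_{n,m}-1),\tag{1.3}$$
where $\theta$ is a primitive $M$-th root of unity. They obtained an explicit solution for $M=1$ and quadratures for $M=2,3$. Equations with an autonomous first-order integral were described by Startsev [17]. To our knowledge, no result on the solution of an arbitrary Darboux integrable quad-equation has been available. For differential systems there is the superposition formula of Anderson, Fels and Vassiliou [4], but in that setting integrations cannot always be removed, as Hilbert showed for underdetermined ordinary equations [12].

We now make precise what we mean by a general solution. Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field containing the coefficients of the equation and of the formulas under discussion. A solution is *generic* if its values on the two coordinate axes are algebraically independent over $\Bbbk$. We say that (1.1) is *solvable without integration* if there are an integer $D$, algebraically independent numbers $a_n$, $b_m$ $(n,m\in\mathbb Z)$ and $\lambda=(\lambda_1,\dots,\lambda_d)$, and a generic solution such that each $u_{n,m}$ is algebraic over
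$$\Bbbk(\lambda,\ a_{n-D},\dots,a_{n+D},\ b_{m-D},\dots,b_{m+D}).\tag{1.4}$$
If each $u_{n,m}$ belongs to this field, the equation is *rationally* solvable without integration. Any two generic solutions are related by a field isomorphism, so the same formulas produce every generic solution.

The simplest example is the discrete wave equation. Its solution can be written as $u_{n,m}=a_n+b_m$, or in d'Alembert's form $u_{n,m}=u_{n,0}+u_{0,m}-u_{0,0}$. Our main result is that both forms have analogues for every Darboux integrable equation.

We say that (1.1) has *periodic integrals* if, after replacing $P$ by a multiple, all its rational first integrals satisfy $W_{1,n,m+P}=W_{1,n,m}$ and $W_{2,n+P,m}=W_{2,n,m}$. This is automatic for equations built by reflections (Remark 2.4).

**Theorem 1.1.** *For a quad-equation (1.1) the following are equivalent.*

*(a) It is Darboux integrable.*

*(b) There are $L\ge0$ and rational functions $\Psi_{n,m}$ such that generic solutions satisfy*
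$$u_{n,m}=\Psi_{n,m}(u_{n,0},\dots,u_{n,L};\ u_{0,m},\dots,u_{L,m};\ \lambda),\tag{1.5}$$
*where $\lambda$ consists of the $2L+1$ corner values $u_{j,0}$, $u_{0,j}$, $0\le j\le L$.*

*(c) It is solvable without integration.*

*If these conditions hold and the integrals are periodic, then the $\Psi_{n,m}$ can be taken from a finite list, and the formulas in (c) can be taken periodic in $n$ and $m$.*

This extends the theorem of [9] from nine equations to all Darboux integrable ones, including (1.3) for every $M$, and it removes all integrations. For the nine equations we also determine which algebraic operations are needed.

**Theorem 1.2.** *For generic values of the parameters:*

*(i) the $H^6$ equations are rationally solvable without integration;*

*(ii) the trapezoidal $H^4$ equations are solvable without integration, using one square root for every two values of $n$ in the case of ${}_tH_1^\varepsilon$, and one for every four in the other two cases;*

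*(iii) no trapezoidal $H^4$ equation is rationally solvable without integration.*

Linear degree growth has been observed for these equations by computation [8], and derived for some other linearizable equations from conjectured recurrences [18]. Theorem 1.1 gives a general proof. The choice of initial value problem matters here [11], and we use the standard one.

**Corollary 1.3.** *Let (1.1) be Darboux integrable with periodic integrals, and prescribe the initial values on the staircase $\{(j,-j),(j+1,-j):j\in\mathbb Z\}$. For $n+m\ge2$, the degree of $u_{n,m}$ in each single initial value is bounded by a constant, and its total degree is $O(n+m)$.*

Section 2 contains the proofs of Theorem 1.1 and Corollary 1.3. Section 3 contains the proof of Theorem 1.2, and Section 4 some concluding comments.

**Remark 1.4.** In control theory, a parametrization of trajectories without integration is called difference flatness [13]. The idea of prescribing a state at every $N$-th step and solving for the steps in between comes from multirate control [16]. The stabilization of dimensions in Proposition 2.1 is modelled on the classical proof that irreducible subvarieties through the identity generate a closed subgroup of an algebraic group.

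## 2 General solutions of Darboux integrable quad-equations

Fix a generic solution. For $S\subset\mathbb Z^2$ let $F(S)$ be the field generated over $\Bbbk$ by its values on $S$, and let $F=F(\mathbb Z^2)$. The shifts by $P$ in $n$ and in $m$ are automorphisms of $F$, denoted by $S_1$ and $S_2$. We use two facts repeatedly.

**(F1)** Let $X,Y\subset\mathbb Z$ be intervals and $(n,m)\in X\times Y$. The values on the cross $(X\times\{m\})\cup(\{n\}\times Y)$ are algebraically independent and generate $F(X\times Y)$. The same holds for a monotone lattice path joining opposite corners of a finite rectangle.

Indeed, by irreducibility, the equation of a cell expresses any vertex as an invertible Möbius function of any other, with coefficients depending on the remaining two. Moving a line of the cross, or a corner of the path, by one step is therefore a birational change of variables.

**(F2)** Let the fields $A$ and $B$ be linearly disjoint over $E$, and let $E\subset A'\subset A$ and $E\subset B'\subset B$. Then $AB'$ and $A'B$ are linearly disjoint over $A'B'$. In particular $AB'\cap A'B=A'B'$.

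This is the tower property of linear disjointness [15, Chapter III], applied twice.

For an interval $Y$ put
$$C_n^Y=F(\{n\}\times Y),\qquad J^Y=\bigcap_n C_n^Y,$$
and omit the superscript when $Y=\mathbb Z$. The elements of $J^Y$ are the values of the first integrals of type $W_2$ that involve only the rows in $Y$. The row fields $R_m^X$ and their intersection $I^X$ are defined in the same way. Every statement below about columns has a counterpart for rows.

By (F1), $C_n^Y$ is algebraically closed in $F$, and
$$C_n\cap F(\mathbb Z\times Y)=C_n^Y.\tag{2.1}$$
For $n<n'$ define
$$\rho^Y(n,n')=\operatorname{trdeg}\big(C_n^YC_{n'}^Y/C_n^Y\big)=\operatorname{trdeg}\big(C_nC_{n'}^Y/C_n\big)\le n'-n .$$
The two expressions agree because the values of column $n$ outside $Y$ are independent over $F(\mathbb Z\times Y)$. The second one shows that $\rho^Y$ is non-decreasing in $Y$, and that $\rho^{\mathbb Z}$ is the supremum of $\rho^Y$ over finite $Y$.

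### 2.1 Distant columns

The first step is to show that distant columns are related only through first integrals.

**Proposition 2.1.** *Suppose that $\rho^Y$ is bounded, as is always the case for finite $Y$. Then there is $N$ such that $C_n^Y$ and $C_{n'}^Y$ are linearly disjoint over $J^Y$ whenever $n'-n\ge N$.*

*Proof.* We omit the superscript $Y$. Fix $n'$ and $m\in Y$, and for $n<n'$ put $G=C_{n-1}C_n$. By (F1),
$$G=C_n(u_{n-1,m})=C_{n-1}(u_{n,m}),$$
and $u_{n-1,m}$ is transcendental over $C_nC_{n'}$. Hence
$$\rho(n,n')=\operatorname{trdeg}(GC_{n'}/G)\le\rho(n-1,n'),$$
with equality exactly when $u_{n,m}$ is transcendental over $C_{n-1}C_{n'}$. Since $\rho$ is bounded, equality holds for all $n\le n'-N$. By periodicity, $N$ can be chosen independent of $n'$.

Let $\mathfrak p_n$ be the ideal of polynomial relations, with coefficients in $C_n$, among the values in column $n'$. Adjoining an independent transcendental element creates no new relations. So for $n\le n'-N$, both $\mathfrak p_n$ and $\mathfrak p_{n-1}$ generate the ideal of relations with coefficients in $G$.

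An ideal has a smallest field of definition, which does not change under extension of scalars [15, Chapter III]. Thus all the $\mathfrak p_n$ with $n\le n'-N$ have the same smallest field of definition. It is contained in $J_{n'-N}$, where $J_k=\bigcap_{n\le k}C_n$.

It remains to show that $J_k=J$, because the assertion says precisely that $\mathfrak p_n$ is defined over $J$. Let $Y$ be finite. The fields $J_k\supset J_{k+P}=S_1J_k$ have the same finite transcendence degree and are algebraically closed in $F$, so they coincide. Hence $J_k$ does not depend on $k$ and equals $J$. For infinite $Y$, each element of $J_k$ involves finitely many rows, and (2.1) reduces the claim to the finite case. ∎

**Proposition 2.2.** *An integral $W_2$ as in the definition of Darboux integrability exists if and only if $\rho^{\mathbb Z}$ is bounded. In this case there is $L$ such that*
$$C_n=J\,C_n^{[0,L]}\qquad\text{for all }n.\tag{2.2}$$

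**Remark 2.3.** Formula (2.2) says that a whole column is a *rational* function of $L+1$ of its values and of first integrals. We do not assume that $W_2$ has minimal order, or that it can be solved rationally for its extreme arguments.

*Proof.* If $W_2$ exists, then $C_n$ is algebraic over $J(u_{n,0},\dots,u_{n,s-1})$, so $\rho^{\mathbb Z}\le s$.

Conversely, let $\rho^{\mathbb Z}$ be bounded. For finite $Y$ and large $n'-n$, Proposition 2.1 gives
$$\rho^Y(n,n')=\rho(Y):=|Y|-\operatorname{trdeg}J^Y.$$
So $\rho(Y)$ is bounded, non-decreasing in $Y$, and invariant under translation by $P$. It therefore takes its maximal value on all intervals with at least $s$ elements, for some $s\ge1$.

It follows that $J^{[m,m+s-1]}$ and $J^{[m+1,m+s]}$ are proper subfields of $J^{[m,m+s]}$. Choose an element of $J^{[m,m+s]}$ outside both, and let $W_{2,n,m}$ be its expression in column $n$. By (2.1) it depends on both extreme arguments.

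To prove (2.2), take $N$ from Proposition 2.1 with $Y=\mathbb Z$. The field $C_{n-N}C_n$ lies in the finitely generated extension $C_{n-N}(u_{n-N+1,0},\dots,u_{n,0})$ of $C_{n-N}$. It is therefore finitely generated itself, and equals $C_{n-N}C_n^Y$ for some finite $Y$. By (F2),
$$C_n=C_{n-N}C_n^Y\cap C_n=JC_n^Y.$$
The shifts $S_1,S_2$ preserve $J$. So only $P$ values of $n$ have to be considered, and each $Y$ can be translated into a common interval $[0,L]$. ∎

### 2.2 The d'Alembert formula

We prove that (a) implies (b). Take $L$ so large that (2.2) and its counterpart $R_m=I\,R_m^{[0,L]}$ both hold. Put
$$V=F([0,L]\times\mathbb Z),\qquad H=F(\mathbb Z\times[0,L]),\qquad O=F([0,L]^2)=\Bbbk(\lambda).$$
By (F1), $V$ and $H$ are generated over $O$ by disjoint sets of jointly independent variables. Hence they are linearly disjoint over $O$.

Since $J\subset V$ and $I\subset H$, we have
$$u_{n,m}\in C_n\cap R_m\subset V\,C_n^{[0,L]}\ \cap\ H\,R_m^{[0,L]}.$$
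Now $OC_n^{[0,L]}\subset H$ and $OR_m^{[0,L]}\subset V$. By (F2), the intersection on the right equals $O\,C_n^{[0,L]}R_m^{[0,L]}$. This is (1.5).

### 2.3 The arbitrary functions

We prove that (a) implies (c). By (1.5), it is enough to describe the solution on the two strips $\mathbb Z\times[0,L]$ and $[0,L]\times\mathbb Z$. Their four halves outside the corner square are independent over $O$, by (F1). We treat the right half; the other three are analogous.

Let $Y=[0,L]$, $E=J^Y\subset O$ and $\rho=\rho(Y)$. Take a multiple $N$ of $P$ for which Proposition 2.1 holds for $Y$. With $n_k=L+kN$, put
$$\Gamma_k=C_{n_k}^Y,\qquad Z_k=F([n_{k-1},n_k]\times Y),\qquad H_k=F([0,n_k]\times Y).$$

For $k\ge1$ choose $\rho$ values in column $n_k$ which form a transcendence basis $\mathbf a_k'$ of $\Gamma_k$ over $E$. By Proposition 2.1 they remain independent over $\Gamma_{k-1}$. The field $Z_k$ is freely generated over $\Gamma_{k-1}$ by the $N$ values $u_{n,0}$ with $n_{k-1}<n\le n_k$. So a set $\mathbf a_k''$ of $N-\rho$ of these values completes $\mathbf a'_k$ to a transcendence basis of $Z_k$ over $\Gamma_{k-1}$.

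We label the $N$ numbers $(\mathbf a_k',\mathbf a_k'')$ as $a_n$, $n_{k-1}<n\le n_k$. By the primitive element theorem,
$$\Gamma_k=E(\mathbf a_k',\theta_k),\qquad Z_k=\Gamma_{k-1}\Gamma_k(\mathbf a_k'',\theta_k'),\tag{2.3}$$
where $\theta_k$ is algebraic over $E(\mathbf a'_k)$ and $\theta_k'$ is algebraic over $\Gamma_{k-1}\Gamma_k(\mathbf a''_k)$. Thus each value in the $k$-th block is algebraic over $\Bbbk(\lambda,\mathbf a'_{k-1},\mathbf a_k',\mathbf a_k'')$.

By (F1), $H_{k-1}$ and $Z_k$ are linearly disjoint over $\Gamma_{k-1}$. So the $a_n$ are algebraically independent over $O$. The other half-strips give the remaining $a_n$ and the $b_m$, and substitution in (1.5) proves (c).

No information is carried along the strip by the choice of roots. Indeed, the linear disjointness just stated and Proposition 2.1 imply that $H_{k-1}$ and $\Gamma_k$ are linearly disjoint over $E$. By (F2), the minimal polynomials of $\theta_k$ and $\theta'_k$ stay irreducible when $H_{k-1}$ is adjoined. Hence *every* choice of their roots, block by block, gives a generic solution.

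### 2.4 The converse statements

Let $Y$ be finite. If (b) holds, the transcendence degree of $C_n^YC_{n'}^Y$ over $\Bbbk$ is at most
$$(2L+1)+2(L+1)+(|Y|+L),$$
where the last term accounts for $F([0,L]\times Y)$. If (c) holds, it is at most
$$d+2(2D+1)+(|Y|+2D).$$
Since $C_n^Y$ has transcendence degree $|Y|$, in both cases $\rho^Y(n,n')$ is bounded uniformly in $Y,n,n'$. Proposition 2.2 gives $W_2$, and the same argument for rows gives $W_1$. So (a), (b) and (c) are equivalent.

### 2.5 Periodic first integrals

The integrals are periodic exactly when $S_1$ fixes $J$ pointwise and $S_2$ fixes $I$ pointwise.

**Remark 2.4.** Suppose that the equation is invariant under reflection in every row and every column, as the trapezoidal $H^4$ and the $H^6$ equations are. Reflection in row $m$ is an automorphism of $F$ which fixes $R_m$, and hence $I$. Two such reflections compose to the shift by two. The same applies to columns, so the integrals are periodic.

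*End of the proof of Theorem 1.1.* Suppose that $n$ is far from $[0,L]$. The field $V$ is generated over its column nearest to $n$ by variables which are independent over that column and $C_n$. By Proposition 2.1, $V$ and $C_n$ are then linearly disjoint over $J$.

If $n+jP$ is also far from $[0,L]$, the $J$-isomorphism $S_1^j:C_n\to C_{n+jP}$ therefore extends to an isomorphism $VC_n\to VC_{n+jP}$ which is the identity on $V$. Applying it to (1.5) shows that we may take $\Psi_{n+jP,m}=\Psi_{n,m}$. The same argument applies to $m$, so finitely many functions $\Psi_{n,m}$ suffice.

Since $S_1$ fixes $E$, the choices in (2.3) can be made once and transported by $S_1^{N/P}$. Using a common $N$ for the two directions, we obtain formulas which are $N$-periodic for large positive $n,m$. The values $u_{n,m}$ with $n,m>L$ are independent of $\lambda$ by (F1), so they form a generic solution on a quadrant even when $\lambda$ is kept fixed. Every finite rectangle can be translated into the region where the formulas are periodic. The same periodic formulas therefore give a generic solution on all of $\mathbb Z^2$. ∎

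*Proof of Corollary 1.3.* By (F1), $u_{n,m}$ depends on at most $2(n+m)-1$ initial values, located at vertices $(n_0,m_0)$ with $n_0\le n$ and $m_0\le m$. Let $t$ be one of them. Again by (F1), $t$ does not occur in the two quadrants $\{i>n_0,\ j<m_0\}$ and $\{i<n_0,\ j>m_0\}$. The values within a fixed distance of $(n_0,m_0)$ have bounded degree in $t$, by periodicity.

Apply (1.5) with the origin moved to the point $(n',m')\in P\mathbb Z^2$ such that
$$n_0-P\le n'+L<n_0,\qquad m_0-P\le m'+L<m_0.$$
Each argument of $\Psi$ then lies either in one of the two quadrants or within a fixed distance of $(n_0,m_0)$. As $\Psi$ belongs to a finite list, the degree of $u_{n,m}$ in $t$ is bounded. Summing over $t$ bounds the total degree. ∎

## 3 General solutions of the $H^4$ and $H^6$ equations

By [10] and Remark 2.4, Theorem 1.1 and Corollary 1.3 apply to all nine equations. We now prove Theorem 1.2. Except for ${}_tH_1^\varepsilon$, we start from the general solutions of [9], which are rational in several sequences tied by difference relations. We solve those relations without integration.

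### 3.1 The $H^6$ equations

**Proposition 3.1.** *Consider the two relations*
$$(X_{k+1}-X_k)(Z_{k+1}-Z_k)=(Y_{k+1}-Y_k)^2,\tag{3.1}$$
$$Z_{k+1}-Z_k=X_kY_{k+1}-X_{k+1}Y_k.\tag{3.2}$$
*Let the triples $(X_{2j},Y_{2j},Z_{2j})$ and the numbers $t_j$ be arbitrary, and write $\Delta X=X_{2j+2}-X_{2j}$, and similarly for $Y$ and $Z$. The generic solution of (3.1) is given by*
$$(X,Y,Z)_{2j+1}=(X,Y,Z)_{2j}+\mu_j\,(1,t_j,t_j^2),\qquad \mu_j=\frac{\Delta X\,\Delta Z-(\Delta Y)^2}{t_j^2\Delta X-2t_j\Delta Y+\Delta Z}.$$
*The generic solution of (3.2) is given by*
$$X_{2j+1}=t_j,\qquad Y_{2j+1}=\frac{t_j\Delta Y-\Delta Z}{\Delta X},$$
*with $Z_{2j+1}$ read off from (3.2) at $k=2j$.*

*Proof.* Relation (3.1) at $k=2j$ says that the increment has the form $\mu_j(1,t_j,t_j^2)$. At $k=2j+1$ it becomes
$$(\Delta X-\mu_j)(\Delta Z-\mu_jt_j^2)=(\Delta Y-\mu_jt_j)^2,$$
which is linear in $\mu_j$. Adding (3.2) at $k=2j$ and $k=2j+1$ gives $\Delta Z=X_{2j+1}\Delta Y-Y_{2j+1}\Delta X$. Both parametrizations are birational. ∎

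The solutions of the ${}_iD_2$ equations in [9, Propositions 2.1–2.3] are already rational and free of integrations. For $D_3$, ${}_1D_4$ and ${}_2D_4$, see [9, Propositions 2.4, 2.6, 2.8] and the remarks following them. There the general solution is rational in boundedly many shifts of six sequences $c_k,d_k,e_k,\alpha_l,\beta_l,\zeta_l$, where $k=\lfloor n/2\rfloor$ and $l=\lfloor m/2\rfloor$. These sequences are subject to exactly two relations, which are (3.1) and (3.2) for the following triples.

| Equation | Triple in (3.1) | Triple in (3.2) |
|---|---|---|
| $D_3$ | $(c_k,\ d_k,\ -e_k)$ | $(\beta_l,\ \alpha_l,\ \zeta_{l+1})$ |
| ${}_1D_4$ | $(d_k,\ 1/c_k,\ -e_k)$ | $(\beta_l,\ \alpha_l,\ \zeta_{l+1})$ |
| ${}_2D_4$ | $(d_k,\ 1/c_k,\ e_k)$ | $(\beta_l,\ \alpha_l,\ \zeta_l)$ |

Proposition 3.1 solves each relation with four arbitrary numbers for every four lattice steps. This proves Theorem 1.2(i).

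### 3.2 The trapezoidal $H^4$ equations

The equations ${}_tH_2^\varepsilon$ and ${}_tH_3^\varepsilon$ lead to the same problem about polygons in $\mathbb P^3$. Let $\omega$ be a symplectic form on $\mathbb C^4$. Let $\Lambda$ be an invertible non-scalar operator such that
$$\omega(\Lambda x,y)=\omega(x,\Lambda y),\qquad \Lambda^2=\nu\Lambda+\nu'\,\mathrm{Id},\quad \nu\neq0 .$$
Then $\omega(x,\Lambda x)=0$, and $\omega'(x,y)=\omega(\Lambda^{-1}x,y)$ is a second symplectic form. We consider sequences of points $[x_n]\in\mathbb P^3$ such that
$$\omega(x_n,x_{n+1})=0,\qquad x_{n-1},\ \Lambda x_n,\ x_{n+1}\ \text{are linearly dependent}.\tag{3.3}$$
Orthogonal complements are taken with respect to $\omega$.

**Proposition 3.2.** *The generic solution of (3.3) is obtained as follows. For each $k$ choose arbitrarily a point $x_{4k}$ and a line $\ell_k=\langle\Lambda x_{4k},y_k\rangle$ in the plane $x_{4k}^\perp$. Put*
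$$\pi_k(x)=\omega(\Lambda x_{4k},x)\,y_k-\omega(y_k,x)\,\Lambda x_{4k}.$$
*Then $x_{4k+2}$ is a solution $x$ of the two linear equations and one quadratic equation*
$$\omega'(x_{4k},x)=\omega'(x_{4k+4},x)=0,\qquad \omega'\big(\pi_k(x),\pi_{k+1}(x)\big)=0,\tag{3.4}$$
*which have at most two solutions in $\mathbb P^3$. Finally, $x_{4k+1}=\pi_k(x)$ and $x_{4k+3}=\pi_{k+1}(x)$.*

*Proof.* The restriction of $\omega'$ to $x_n^\perp$ has rank two, and its kernel is spanned by $\Lambda x_n$. So (3.3) is equivalent to
$$\omega(x_n,x_{n+1})=0,\qquad\omega'(x_{n-1},x_{n+1})=0.\tag{3.5}$$
At $n=4k$, condition (3.3) says that $x_{4k\pm1}$ lie on a line $\ell_k$ as in the statement. Since $\pi_k(x)$ is the point of $\ell_k$ orthogonal to $x$, the remaining conditions (3.5) are exactly the stated formulas.

We must still show that the data $(x_{4k},\ell_k)$ are really arbitrary and that (3.4) has finitely many solutions. Segments $(x_0,\dots,x_4)$ depend on $3+2+1+1+1=8$ parameters, and so do the data $(x_0,\ell_0,x_4,\ell_1)$. It is enough to prove that the map from segments to data has injective differential at a generic segment.

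Normalize the vectors so that $x_{n-1}+x_{n+1}=V_n\Lambda x_n$ for $n=1,2,3$, where the $V_n$ are free. Then $\omega(\Lambda x_n,x_{n+1})$ is independent of $n$, and we scale it to $1$. It follows that
$$\omega(\Lambda x_0,x_2)=\nu V_1,\qquad \omega(x_2,\Lambda x_4)=\nu V_3,$$
$$\omega(x_0,x_3)=\nu V_1V_2,\qquad \omega(x_1,x_4)=\nu V_2V_3 .$$

A variation which fixes the data has the form $\dot x_1=A\Lambda x_0$, $\dot x_2=z$, $\dot x_3=B\Lambda x_4$. Linearizing $\omega(x_1,x_2)=\omega(x_2,x_3)=0$ gives
$$\omega(x_1,z)=-A\nu V_1,\qquad \omega(x_3,z)=B\nu V_3.$$
Linearizing $\omega'(x_0,x_2)=\omega'(x_4,x_2)=0$ gives
$$V_1\,\omega(x_1,z)=\omega'(x_2,z)=V_3\,\omega(x_3,z),$$
so $AV_1^2+BV_3^2=0$. Linearizing $\omega'(x_1,x_3)=0$ gives $AV_1+BV_3=0$.

Generically $V_1\ne V_3$, hence $A=B=0$. Then $z$ is orthogonal to $x_1$, $x_3$ and $\Lambda^{-1}x_2$. Because $\nu\ne0$, these three vectors span $\langle x_1,x_2,\Lambda x_2\rangle=x_2^\perp$. So $z$ is proportional to $x_2$, and the variation is trivial.

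In particular $x_2$ is an isolated solution of (3.4). The two linear equations are therefore independent, and the quadratic one does not vanish identically on their line. ∎

*Proof of Theorem 1.2(ii).*

**Case ${}_tH_1^\varepsilon$.** The equation reads $p'-p=\alpha_2(1+\varepsilon^2qq')/(q'-q)$, so both sides are independent of the row. Hence
$$u_{n,2l}=A_n+\beta_l,\qquad u_{n,2l+1}=\frac{B_n+\gamma_l}{1-\varepsilon^2B_n\gamma_l},$$
where $\beta_l,\gamma_l$ are arbitrary and
$$(A_{n+1}-A_n)(B_{n+1}-B_n)=\alpha_2(1+\varepsilon^2B_nB_{n+1}).\tag{3.6}$$
Take $A_{2k}$ and $B_{2k}$ arbitrary. Eliminating $A_{2k+1}$ shows that $B=B_{2k+1}$ is a root of
$$(A_{2k+2}-A_{2k})(B-B_{2k})(B_{2k+2}-B)=\alpha_2(B_{2k+2}-B_{2k})(1+\varepsilon^2B^2).$$
Then (3.6) gives $A_{2k+1}$.

**Case ${}_tH_2^\varepsilon$.** By [9, Proposition 2.10], the general solution is rational in boundedly many shifts of sequences $c_n,e_n,f_n,\beta_l,\gamma_l,\zeta_l$. The relation in $l$ is (3.2) for the triple
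$$\big(\zeta_l,\ \beta_l,\ \gamma_l+\zeta_l(\beta_l+\alpha_2+2\alpha_3-1/\varepsilon)\big).$$
The relations in $n$ are
$$(c_n-c_{n-1})e_{n+1}+(c_{n+1}-c_n)e_{n-1}=(c_{n+1}-c_{n-1})(e_n+\alpha_2),$$
$$f_{n+1}-f_n=c_ne_{n+1}-c_{n+1}e_n.$$
Writing the coordinates of vectors as superscripts, put
$$x_n=(e_n,f_n,1,c_n),\qquad \Lambda x=(x^1+\alpha_2x^3,\ x^2+\alpha_2x^4,\ x^3,\ x^4),$$
$$\omega(x,y)=x^3y^2-x^2y^3+x^1y^4-x^4y^1 .$$
Here $\nu=2$. The second relation is $\omega(x_n,x_{n+1})=0$. The first says that the vector
$$(c_n-c_{n-1})x_{n+1}+(c_{n+1}-c_n)x_{n-1}-(c_{n+1}-c_{n-1})\Lambda x_n$$
has vanishing first coordinate. Its last two coordinates vanish identically. It is orthogonal to $x_n$, so its second coordinate vanishes too. Thus the relations in $n$ are equivalent to (3.3).

**Case ${}_tH_3^\varepsilon$.** By [9, Proposition 2.12], the general solution again depends on six such sequences. The relation in $l$ is (3.2) for $(\kappa\gamma_l,\gamma_l\beta_l,\zeta_l)$, where $\kappa=\varepsilon^2/(\alpha_2\alpha_3^2\delta^2)$. The relations in $n$ are
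$$(c_n-c_{n-1})e_{n+1}+(c_{n+1}-c_n)e_{n-1}=\alpha_2(c_{n+1}-c_{n-1})e_n,$$
$$e_ne_{n+1}(f_{n+1}-f_n)=c_{n+1}-c_n.$$
In the last relation we use the sign derived in the appendix of [9]; the opposite sign amounts to $f_n\to-f_n$. The argument of the previous case shows that these relations are equivalent to (3.3) with $\nu=1+\alpha_2$ and
$$x_n=(e_n,e_nf_n,1,c_n),\qquad\Lambda=\operatorname{diag}(\alpha_2,\alpha_2,1,1),$$
$$\omega(x,y)=x^1y^2-x^2y^1-x^3y^4+x^4y^3 .$$

In the last two cases Propositions 3.1 and 3.2 complete the solution. ∎

### 3.3 The necessity of roots

**Proposition 3.3.** *Let $\alpha_2\ne0$. Assume also $\varepsilon\neq0$ for ${}_tH_1^\varepsilon$, and $\alpha_2^2\ne1$ for ${}_tH_3^\varepsilon$. Then none of the equations (1.2) is rationally solvable without integration.*

**Remark 3.4.** The proposition excludes rational formulas with any dependence on $n$ and $m$, periodic or not. It also implies that the quadratic equations of Section 3.2 are irreducible, so either root may be chosen in each block. The varieties which appear in the proof are close relatives of the Calabi–Yau pencils studied by Verrill [19].

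*Proof.* Put $p_n=u_{n,0}$, $q_n=u_{n,1}$ and $h_n=u_{n,2}-u_{n,0}$. For $1\le n\le N$ define algebraically independent numbers $g_n$, and two functions $\varphi_1,\varphi_2$ of them, as follows.

| Equation | $g_n$ | $\varphi_1$ | $\varphi_2$ |
|---|---|---|---|
| ${}_tH_1^\varepsilon$ | $p_n-p_{n-1}-\mathrm i\varepsilon\alpha_2$ | $\sum g_n$ | $\prod(1+2\mathrm i\varepsilon\alpha_2/g_n)$ |
| ${}_tH_2^\varepsilon$ | $q_n-q_{n-1}+\alpha_2$ | $\sum g_n$ | $\prod(1-2\alpha_2/g_n)$ |
| ${}_tH_3^\varepsilon$ | $q_n/q_{n-1}-\alpha_2$ | $\prod(\alpha_2+g_n)$ | $\prod(\alpha_2+(\alpha_2^2-1)/g_n)$ |

Both functions telescope. For $\varphi_1$ this is clear. For ${}_tH_1^\varepsilon$, the $n$-th factor of $\varphi_2$ is $w_n/w_{n-1}$, where $w_n=(1+\mathrm i\varepsilon q_n)/(1-\mathrm i\varepsilon q_n)$. For the other two equations it is $h_n/h_{n-1}$, as one sees by subtracting the equations of the two cells adjacent to row $1$. Hence $\varphi_1,\varphi_2$ are rational in the six values $u_{0,m},u_{N,m}$, $m=0,1,2$.

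Let $N\geq3$, and let $\mathcal X$ be the generic fibre of the dominant rational map $(\varphi_1,\varphi_2)$ on the torus with coordinates $g_1,\dots,g_N$. We first show that $\mathcal X$ is not uniruled.

Take a smooth projective model of the torus on which $(\varphi_1,\varphi_2)$ is a morphism to $\mathbb P^1\times\mathbb P^1$, and let $\Omega=\bigwedge_n dg_n/g_n$. By [7, Lemma 1.8], a prime divisor along which $\Omega$ has a pole defines a monomial valuation $v$, with the $v(g_n)$ not all zero. If some $v(g_n)$ is negative, then $v(\varphi_1)<0$. Otherwise $v(\varphi_2)<0$.

In both cases the divisor misses the generic fibre. So $\Omega/(d\varphi_1\wedge d\varphi_2)$ is a non-zero regular form of top degree on a smooth projective model of $\mathcal X$. In characteristic zero a uniruled variety has no such form [14, Chapter IV.1].

Now suppose that every $u_{n,m}$ belongs to the field (1.4). The functions $\varphi_1,\varphi_2$ involve only $\lambda$, the $b_j$ with $-D\le j\le D+2$, and the $a_j$ with $|j|\le D$ or $|j-N|\le D$. The number of these variables is bounded independently of $N$.

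For large $N$, therefore, the $N$ independent numbers $g_n$ must involve a further variable $a_j$. Varying this $a_j$ alone gives a non-constant rational curve in $\mathcal X$ through its generic point $(g_1,\dots,g_N)$. So $\mathcal X$ is uniruled, a contradiction. ∎

This proves Theorem 1.2(iii).

## 4 Conclusions

For quad-equations with periodic coefficients, the existence of first integrals in both directions is equivalent to a nonlinear d'Alembert formula, and to solvability without integration. The discrete integrations in the known general solutions can thus always be replaced by local algebraic operations. For the two families treated in [9] these operations are rational in the $H^6$ case and quadratic in the trapezoidal $H^4$ case. The latter case shows that algebraic functions cannot be replaced by rational ones in Theorem 1.1.

Two questions remain open. Our proof gives no bound on $L$ and $N$ in terms of the orders of the first integrals, and such a bound would be useful in practice. It would also be interesting to express (1.5) through the multiplication of an algebraic group, in analogy with the Vessiot group of [4], and to determine which groups occur.
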